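# A generating-function proof of Morrison's relations for $\mathfrak{sl}_n$ webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which linear combinations of polygonal webs represent the zero map of $U_q(\mathfrak{sl}_n)$-modules? Morrison's thesis establishes the $I=H$, square-switch and Kekulé relations, and proves that there are no further relations among polygons. We give a short proof of these theorems. Fix a matrix coefficient and collect its values on all polygons of one type in a polynomial. This polynomial is a product of linear factors, indexed by the upward steps of a walk on $\mathbb Z$. The Kekulé relations hold because the walk must cross every level between its endpoints. The square-switch relations hold because its other crossings cancel in pairs. Further relations are excluded by a greedy colouring.

## 1. Introduction

### 1.1 Summary

In response to a question of Kuperberg [Kup], Morrison [Mor] defined a category $\mathcal Sym_n$ of trivalent graphs and a functor $\mathrm{Rep}$ from it to the representations of $U_q(\mathfrak{sl}_n)$. The main result of the thesis describes the kernel of $\mathrm{Rep}$ (Theorems 5.1.1, 5.2.1, 5.3.2, 5.4.1 and Corollary 5.4.2 there). It exhibits three families of relations and determines the kernel on the span of the polygons with a given boundary.

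We prove all of this in Morrison's normalisation, allowing boundary edges labelled $0$ or $n$. Sections 2 and 3 give the definitions. Section 4 contains the one substantial calculation, Proposition 4.1. The theorems are stated and deduced in §5, and earlier work is discussed in §6.

The proof uses no induction on $n$, no computer-certified identity, and no Howe duality. Its outside ingredients are the graphical calculus of pivotal categories, the fact that the boundary of a planar disc turns through $2\pi$, and the $q$-binomial theorem.

### 1.2 Notation

We work over $\mathbb Q(q)$. Put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and ${m\brack r}=\prod_{j=1}^r[m-j+1]/[j]$, with ${m\brack r}=0$ for $r<0$. For $N\ge0$ the $q$-binomial theorem says
$$
\Phi_N(z):=\prod_{j=1}^N(1+q^{N+1-2j}z)=\sum_r{N\brack r}z^r,
\qquad
\frac1{\Phi_N(z)}=\sum_{r\ge0}(-1)^r{N+r-1\brack r}z^r. \tag{1}
$$
Note that $\Phi_N(z)=z^N\Phi_N(1/z)$.

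The numbers $1,\dots,n$ are called *colours*. We identify a set of colours with its indicator vector in $\mathbb Z^n$, and write $\mathbf 1=(1,\dots,1)$. Inequalities, maxima and minima of vectors are taken coordinatewise. For $x,y\in\mathbb Z^n$ put
$$
|x|=\sum_s x_s,\qquad \ell(x,y)=\sum_{s<t}x_sy_t,\qquad \omega(x,y)=\ell(y,x)-\ell(x,y).
$$

## 2. The category of diagrams

### 2.1 Webs and flow vertices

Morphisms of $\mathcal Sym_n$ are linear combinations of planar graphs up to isotopy, with oriented edges labelled $0,\dots,n$. Edges labelled $0$ or $n$ represent the unit object and may be erased. Each vertex is a source or a sink whose labels sum to $n$. It is either trivalent or a *tag*, that is, bivalent with a marked side. The defining relations are as follows.

* Trivalent vertices are invariant under rotation.
* Adjacent tags marked on opposite sides cancel.
* Changing the marked side of a tag labelled $a,n-a$ multiplies it by $(-1)^{a(n-a)}$.
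* A trivalent vertex with an edge labelled $0$ is a tag.

Putting a tag on the third edge of a vertex labelled $(a,b,n-a-b)$ gives the *merge* $\mathrm m_{a,b}:a\otimes b\to a+b$ and the *split* $\mathrm s_{a,b}:a+b\to a\otimes b$. We draw these with all three edges tangent and pointing up. Each then touches a left, a middle and a right face, and the middle face has a cusp there.

### 2.2 Polygons

Fix $k\ge1$ and $a,b\in\mathbb Z^k$, indexed cyclically, such that all $b_i-a_i$ and $b_i-a_{i+1}$ lie in $[0,n]$. Draw a $2k$-gon in a rectangle, with a *leg* running from each vertex to the top of the rectangle. Number the outer faces $a_1,b_1,\dots,a_k,b_k$ counterclockwise, and the central face $l$.

Orient the leg between $a_i$ and $b_i$ outwards, and the leg between $b_i$ and $a_{i+1}$ inwards. Label every oriented edge by the number on its left minus the number on its right. There are two families, according to the orientation of the *sides* of the polygon.

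* In $P_l$, for $\max b\le l\le\min a+n$, all sides run counterclockwise. We call the sides labelled $l-a_i$ *thick* and the sides labelled $l-b_i$ *thin*.
* In $Q_l$, for $\max a\le l\le\min b$, the sides next to the faces $b_i$ run clockwise instead. The labels are $l-a_i$ and $b_i-l$.

The vertex between adjacent outer faces $a_j$ and $b_i$ is described by this table.

| | left, middle, right faces | at an outgoing leg | at an incoming leg |
|---|---|---|---|
| $P_l$ | $l,\ b_i,\ a_j$ | split | merge |
| $Q_l$ | $b_i,\ l,\ a_j$ | merge | split |

Loops are included, as the $P_l$ with $k=1$ and $a=b$. Let $\mathcal{AP}$ and $\mathcal{AQ}$ be the spans of the two families, and put
$$
M=\Sigma b-\Sigma a,\qquad N=n-M,\qquad N'=M-(k-1)n .
$$
Thus $M$ is the sum of the outgoing labels. It is also the total increase in the cyclic sequence $a_1,b_1,a_2,\dots$, so
$$
M\ge\max b-\min a. \tag{2}
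$$

If every $b_i$ equals $l$, then erasing trivial sides and cancelling tags turns $P_l$ and $Q_l$ into the same union of arcs, up to sign. Hence $P_l=\pm Q_l$ in $\mathcal Sym_n$. In the same way $P_{l+n}=\pm Q_l$ if every $a_i$ equals $l$. We call the polygons in these two identities *arc polygons*.

## 3. The representation functor in coordinates

The fundamental representation $V_a$ has a basis $e_S$ indexed by sets of $a$ colours. The generator $X_i^+$ replaces the colour $i$ by $i+1$, and $X_i^-$ does the reverse; each gives $0$ when this is impossible. Also $K_ie_S=q^{S_{i+1}-S_i}e_S$. The coproduct is
$$
\Delta X_i^+=X_i^+\otimes K_i+1\otimes X_i^+,\qquad
\Delta X_i^-=X_i^-\otimes1+K_i^{-1}\otimes X_i^-,\qquad
\Delta K_i=K_i\otimes K_i .
$$
The standard pivotal element $\prod_jK_j^{j(n-j)}$ acts on $e_S$ by $\tau_S=q^{\omega(S,\mathbf 1)}$. In the bases $e_S,e_S^*$, a rightward cap therefore has entries $\tau_S$, a rightward cup has entries $\tau_S^{-1}$, and leftward caps and cups have entries $1$.

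For a partition of the colours into sets $A,B,C$ of sizes $a,b,c$, let
$$
w(A,B,C)=(-1)^{ac}(-q)^{-\ell(A,B)-\ell(A,C)-\ell(B,C)}.
$$
The functor sends a trivalent sink to the functional with entries $w(A,B,C)$, and a trivalent source to the vector with entries $q^{ab+bc+ca}w(A,B,C)$. All other entries are zero. Tags go to
$$
d_a:V_a\to V_{n-a}^*,\qquad e_A\mapsto(-q)^{-\ell(A,A^c)}e^*_{A^c},
$$
or to $d_a^{-1}$, with a factor $(-1)^{a(n-a)}$ when marked on the other side. These formulas are the solutions of the recursive definitions in [Mor, §3.5].

**Lemma 3.1.** *These assignments define a functor $\mathrm{Rep}$ from $\mathcal Sym_n$ to $U_q(\mathfrak{sl}_n)$-modules.*

*Proof.* Let $T=e_A\otimes e_B\otimes e_C$ come from a partition with $i$ in an earlier factor than $i+1$. Let $T'$ be obtained by exchanging these two colours, so that $w(T')=-q\,w(T)$. Both $X_i^\pm$ kill $T-qT'$, and they kill the partitions having $i,i+1$ in one factor. So the source is invariant. If $X_i^\pm$ sends a basis tensor to a nonzero vector of weight zero, that vector has the form $T+q^{-1}T'$, which $w$ kills. So the sink is invariant.

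We have $w(A,A^c,\emptyset)=\langle d_ae_A,e_{A^c}\rangle$, and the source labelled $(a,0,n-a)$ is $\sum_A e_A\otimes d_{n-a}^{-1}e_A^*$. Thus degenerate vertices are tags, and tags are module maps.

Next, $w(C,A,B)=\tau_C\,w(A,B,C)$. Carrying the leg $C$ around the vertex contributes $\tau_C^{-1}$, so this is rotation invariance. With $B=\emptyset$ it says that a half turn takes $d_a$ to $(-1)^{a(n-a)}d_{n-a}$, as isotopy requires. The remaining tag relations hold by definition. ∎

The merge is the sink with its third leg bent up on the right and followed by $d_{a+b}^{-1}$. The split is the source with its third leg capped against $d_{a+b}$ on the right. In both composites the powers of $q$ involving $C$ cancel. The entry between $e_A\otimes e_B$ and $e_{A\sqcup B}$ is
$$
(-1)^{a(n-a-b)+\ell(A,B)}\;q^{(\omega(A,B)\mp ab)/2}, \tag{3}
$$
with the upper sign for $\mathrm m_{a,b}$ and the lower sign for $\mathrm s_{a,b}$. All other entries vanish.

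*Remark.* Fullness of $\mathrm{Rep}$ is not needed below, but Morrison's argument for it is short. Tags remove duals. By (3), $\mathrm m_{a,b}\mathrm s_{a,b}$ is a nonzero scalar, so webs make $V_a$ a retract of $V_1^{\otimes a}$, including the trivial module $V_n$. Two tensor products with a nonzero map between them have degrees congruent mod $n$, and so are retracts of a common $V_1^{\otimes r}$. By quantum Schur–Weyl duality [Jim], the endomorphisms of $V_1^{\otimes r}$ are generated by copies of $\mathrm s_{1,1}\mathrm m_{1,1}$ in adjacent positions.

## 4. Generating functions for polygons

### 4.1 Colourings

A *colouring* of a polygon assigns to each edge a set of colours whose size is its label, so that each vertex has the form $A,B,A\sqcup B$. A *state* $\sigma$ assigns such sets to the legs only. States index a basis of the tensor product containing $\mathrm{Rep}(W)$, for $W\in\mathcal{AP}+\mathcal{AQ}$. Write $\langle W\rangle_\sigma$ for the corresponding coefficient.

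For a polygon, $\langle W\rangle_\sigma$ is a sum over the colourings extending $\sigma$. Each colouring contributes the product of the entries of its vertices, caps and cups. Define
$$
F_\sigma(z)=\sum_l\langle P_l\rangle_\sigma z^l,\qquad
G_\sigma(z)=\sum_l\langle Q_l\rangle_\sigma z^l .
$$

Both vanish unless every colour enters as often as it leaves, so assume that it does. Then we can choose vectors $\alpha_i,\beta_i\in\mathbb Z^n$, with $|\alpha_i|=a_i$ and $|\beta_i|=b_i$, such that the legs carry the sets $\beta_i-\alpha_i$ and $\beta_i-\alpha_{i+1}$.

Extending $\sigma$ to a colouring amounts to choosing a vector $\lambda$ for the central face, with $|\lambda|=l$, such that the difference across each side lies in $\{0,1\}^n$. This condition is
$$
\max_i\beta_i\le\lambda\le\min_i\alpha_i+\mathbf 1\quad\text{for }P_l,
\qquad
\max_i\alpha_i\le\lambda\le\min_i\beta_i\quad\text{for }Q_l .
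$$
Let $D=\sum_i(\beta_i-\alpha_i)$, so that $D_s$ counts the outgoing legs containing the colour $s$. Put
$$
x=\mathbf 1-D,\qquad x'=D-(k-1)\mathbf 1,\qquad
\Omega=\sum_i\omega(\beta_i,\alpha_i+\alpha_{i+1}).
$$

**Proposition 4.1.** *There is a nonzero constant $\kappa$, depending on $\sigma$ and the chosen vectors, such that*
$$
\begin{aligned}
F_\sigma(z)&=\kappa\,q^{\Omega-\omega(\mathbf 1,\Sigma\beta)}\sum_{\max\beta\le\lambda\le\min\alpha+\mathbf 1}q^{\omega(x,\lambda)}z^{|\lambda|},\\
G_\sigma(z)&=\kappa\sum_{\max\alpha\le\lambda\le\min\beta}q^{\omega(x',\lambda)}z^{|\lambda|}.
\end{aligned}
$$

*Proof.* We compute the weight of a colouring, absorbing into $\kappa$ every factor that is independent of $\lambda$ and common to the two families. (Powers of $q^{1/2}$ are allowed in $\kappa$.) At a vertex whose outer faces carry $\alpha$ and $\beta$, the table in §2.2 gives
$$
(A,B)=(\lambda-\beta,\ \beta-\alpha)\ \text{ for }P,\qquad
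(A,B)=(\beta-\lambda,\ \lambda-\alpha)\ \text{ for }Q .
$$

*The signs and the factors $q^{\mp|A||B|/2}$ in (3).* Expand their exponents in $\alpha,\beta,\lambda$. Each face meets equally many merges and splits. So the terms that do not involve both $\alpha$ and $\beta$ cancel in $\sum\mp|A||B|$, and have an even sum in the exponent of $-1$.

In the exponent of $-1$, the remaining terms are $|\alpha||\beta|+\ell(\beta,\alpha)$ mod $2$, for both families. In $|A||B|$, the remaining term is $|\alpha||\beta|$ for $P$ and $-|\alpha||\beta|$ for $Q$, and this difference is undone by the exchange of merges and splits. All these factors therefore go into $\kappa$.

*The factors $q^{\omega(A,B)/2}$.* We have
$$
\omega(A,B)=\pm\bigl(\omega(\lambda,\beta-\alpha)+\omega(\beta,\alpha)\bigr),
$$
with $+$ for $P$ and $-$ for $Q$. The sum of $\beta-\alpha$ over all vertices is $2D$, so the total exponent of $q$ is
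$$
\pm\bigl(\tfrac12\Omega-\omega(D,\lambda)\bigr). \tag{4}
$$

*Caps and cups.* Suppose an edge coloured $S$ turns counterclockwise through a total angle $2\pi\rho$. It contributes $\tau_S^{-\rho}=q^{\rho\,\omega(\mathbf 1,S)}$. An incoming leg, which starts out pointing down, contributes a further $\tau_S^{-1/2}$, and this goes into $\kappa$.

Write $S$ as the vector on the left of the edge minus the vector on its right, and regroup by faces. A face with vector $h$ contributes $q^{\theta\,\omega(\mathbf 1,h)}$, where $2\pi\theta$ is the total turning of its edges, traversed with the face on the left.

Each face is a disc, and each cusp accounts for half a turn of its boundary. So $\theta=1-\frac12\#\text{cusps}$ for the central face. For an outer face, $1$ is replaced by a constant depending only on how the face meets the rectangle. In $P$, each face $b_i$ has two cusps and there are no others. In $Q$, all $2k$ cusps are central. Up to a common constant, the exponent is thus
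$$
\omega(\mathbf 1,\lambda)-\omega(\mathbf 1,\Sigma\beta)\ \text{ for }P,\qquad
(1-k)\,\omega(\mathbf 1,\lambda)\ \text{ for }Q .
$$
Adding (4) gives the result. ∎

### 4.2 A walk

The sum for $F_\sigma$ runs over a box and its exponents are linear in $\lambda$, so it factors over the colours. Consider the walk
$$
H_0=0,\qquad H_s=x_1+\dots+x_s .
$$
It ends at $H_n=N$, and its steps satisfy $x_s\le1$. By the definition of $\omega$,
$$
q^{\omega(x,\lambda)}z^{|\lambda|}=\prod_sy_s^{\lambda_s},\qquad y_s=q^{N-H_{s-1}-H_s}z .
$$
In particular,
$$
y_s=q^{N+1-2j}z\quad\text{if step $s$ joins $j-1$ and $j$, in either direction.} \tag{5}
$$

In the sum for $F_\sigma$, the coordinate $\lambda_s$ has at most two possible values. It has two exactly when the colour $s$ is on no leg, that is, when $x_s=1$. Hence
$$
F_\sigma=0\qquad\text{or}\qquad F_\sigma(z)=(\text{a nonzero monomial})\cdot\prod_{s:\,x_s=1}(1+y_s). \tag{6}
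$$

### 4.3 Exchanging the two families

Put $\tilde a_i=b_i-n$ and $\tilde b_i=a_{i+1}$. This reverses each leg and replaces its label $r$ by $n-r$. It replaces $M$ by $kn-M$, and so exchanges $N$ and $N'$.

Taking complements gives a bijection $\sigma\mapsto\tilde\sigma$ of states. We may take $\tilde\alpha_i=\beta_i-\mathbf 1$ and $\tilde\beta_i=\alpha_{i+1}$, which exchanges $x$ and $x'$. Proposition 4.1 then gives, up to nonzero scalars depending on $\sigma$,
$$
G_\sigma(z)=F_{\tilde\sigma}(z),\qquad F_\sigma(z)=z^nG_{\tilde\sigma}(z). \tag{7}
$$
The resulting correspondence $Q_l\leftrightarrow\tilde P_l$, $P_l\leftrightarrow\tilde Q_{l-n}$ preserves arc polygons.

## 5. The kernel

We state the theorems first and prove them in §5.5. Sums of polygons run over the indices allowed in §2.2.

### 5.1 The $I=H$ relations

**Theorem 5.1.** *For integers $a,b,c\ge0$ with $a+b+c\le n$, the following hold after applying $\mathrm{Rep}$:*
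$$
\begin{aligned}
\mathrm m_{a+b,c}(\mathrm m_{a,b}\otimes1)&=(-1)^{(n+1)a}\,\mathrm m_{a,b+c}(1\otimes\mathrm m_{b,c}),\\
(\mathrm s_{a,b}\otimes1)\,\mathrm s_{a+b,c}&=(-1)^{(n+1)a}\,(1\otimes\mathrm s_{b,c})\,\mathrm s_{a,b+c}.
\end{aligned}
$$

### 5.2 The square-switch relations

For $k=2$ we have $N'=-N$. Let $\mathcal{SS}$ be the span, over all allowed $l$, of
$$
P_l-\sum_m{N\brack m+l-\Sigma b}Q_m\quad\text{if }N\ge0,\qquad
Q_l-\sum_m{-N\brack m+l-\Sigma a-n}P_m\quad\text{if }N\le0 .
$$

**Theorem 5.2.** *The space $\mathcal{SS}$ lies in $\ker\mathrm{Rep}$.*

### 5.3 The Kekulé relations

For any $k$, let $\mathcal{APR}$ and $\mathcal{AQR}$ be spanned respectively by
$$
\begin{aligned}
&\sum_l(-1)^l{l-\max b\brack i}{\min a+n-l\brack N-1-i}P_l &&(0\le i<N),\\
&\sum_l(-1)^l{l-\max a\brack i}{\min b-l\brack N'-1-i}Q_l &&(0\le i<N').
\end{aligned}
$$
An empty list spans $0$. Morrison's index $j$ is $i+\Sigma b$ in the first line and $i+\Sigma a$ in the second.

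The pair $(a,b)$ is *$n$-hexagonal* if some six legs, taken in cyclic order, are alternately incoming and outgoing and have labels in $[1,n-1]$. This forces $k\ge3$ and $n\ge2$.

**Theorem 5.3.** *The kernel of $\mathrm{Rep}$ on $\mathcal{AP}$ is $\mathcal{APR}$, and its kernel on $\mathcal{AQ}$ is $\mathcal{AQR}$. If $(a,b)$ is $n$-hexagonal, its kernel on $\mathcal{AP}+\mathcal{AQ}$ is $\mathcal{APR}+\mathcal{AQR}$.*

For example, take $n=4$, $a=(0,0,0)$ and $b=(1,1,1)$. Then $N=1$, and the one relation is $P_1-P_2+P_3-P_4=0$, found in [Kim]. It says that $1+z$ divides every $F_\sigma$.

### 5.4 Squares again

For $k=2$, let $\mathcal{SS}'$ be the span, over all allowed $m$, of
$$
\begin{aligned}
&Q_m-\sum_l(-1)^r{N+r-1\brack r}P_l, && r=m+l-\Sigma a-n, &&\text{if }N\ge0,\\
&P_m-\sum_l(-1)^r{-N+r-1\brack r}Q_l, && r=m+l-\Sigma b, &&\text{if }N\le0 .
\end{aligned}
$$

**Theorem 5.4.** *For $k=2$, the kernel of $\mathrm{Rep}$ on $\mathcal{AP}+\mathcal{AQ}$ is $\mathcal{SS}$. If $N\ge0$, then $\mathcal{AQR}=0$ and $\mathcal{SS}=\mathcal{APR}+\mathcal{SS}'$. If $N\le0$, then $\mathcal{APR}=0$ and $\mathcal{SS}=\mathcal{AQR}+\mathcal{SS}'$. These sums are direct when the $P_l$ and $Q_m$ are treated as independent symbols.*

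*Remark.* The directness in [Mor, Theorem 5.4.1] has to be read in this sense. For $n=3$, $a=(0,0)$ and $b=(1,1)$, the identity $Q_1=P_1$ of $\mathcal Sym_3$ puts the element $Q_1-P_2+P_3$ of $\mathcal{SS}'$ into $\mathcal{APR}$.

### 5.5 Proofs

#### The $I=H$ relations

*Proof of Theorem 5.1.* The nonzero entries of either side are indexed by disjoint sets $A,B,C$, and each is a product of two factors (3). By bilinearity, the contributions of $\ell$, of $\omega$ and of the products of sizes agree on the two sides. The remaining exponents of $-1$ differ by
$$
a(n-a-b)+(a+b)(n-a-b-c)-b(n-b-c)-a(n-a-b-c)=a(n-a-2b),
$$
which is congruent to $(n+1)a$ mod $2$. ∎

#### The square-switch relations

*Proof of Theorem 5.2.* For $k=2$ we have $x'=-x$ and $\Omega=\omega(\Sigma\beta,\Sigma\alpha)=\omega(D,\Sigma\beta)$. The prefactor of $F_\sigma$ in Proposition 4.1 is therefore $\kappa q^{-\omega(x,\Sigma\beta)}$. Substitute $\mu=\lambda-\Sigma\beta$ in $F_\sigma$ and $\mu=-\lambda$ in $G_\sigma$. Since $\Sigma\beta=\min\beta+\max\beta$, and likewise for $\alpha$, we get
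$$
\begin{aligned}
z^{-\Sigma b}F_\sigma(z)&=\kappa\sum_{-\min\beta\,\le\,\mu\,\le\,x-\max\alpha}\ \prod_sy_s^{\mu_s},\\
G_\sigma(1/z)&=\kappa\sum_{-\min\beta\,\le\,\mu\,\le\,-\max\alpha}\ \prod_sy_s^{\mu_s}.
\end{aligned}
$$
In a square, every $\beta_i-\alpha_j$ lies in $\{0,1\}^n$. So in both sums each $\mu_s$ takes one or two values. The two ranges for $\mu_s$ start at the same place and differ in length by $x_s\in\{-1,0,1\}$. The quotient of the two sums is therefore $\prod_s(1+y_s)^{x_s}$.

By (5), an upward and a downward step between the same two levels cancel in this product. What remains is one step for each gap between $0$ and $N$. Thus, for every state,
$$
\begin{aligned}
z^{-\Sigma b}F_\sigma(z)&=\Phi_N(z)\,G_\sigma(1/z)&&\text{if }N\ge0,\\
G_\sigma(1/z)&=\Phi_{-N}(z)\,z^{-\Sigma b}F_\sigma(z)&&\text{if }N\le0 .
\end{aligned} \tag{8}
$$
Compare coefficients using (1), together with ${-N\brack r}={-N\brack -N-r}$ in the second line. ∎

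#### The Kekulé relations

A colouring of $P_l$ is the same as a choice of sets on its sides, of the prescribed sizes, with each thin side's set contained in those of its neighbours. Call the colouring *acyclic* if no colour lies on every side.

In an acyclic colouring each colour is missing from some thin side, so $\lambda=\max\beta$. This is the lowest corner of the box in Proposition 4.1. Hence the state $\sigma$ of an acyclic colouring of $P_l$ satisfies
$$
\langle P_l\rangle_\sigma\ne0,\qquad\langle P_m\rangle_\sigma=0\ \text{ for }m<l. \tag{9}
$$

**Lemma 5.5.** *If the largest side label $r=l-\min a$ of $P_l$ is at most $M$, then $P_l$ has an acyclic colouring.*

*Proof.* Put $R=\{1,\dots,r\}$ on a thick side labelled $r$, and travel once around the polygon. At each split, remove the required number of colours, preferring those that have never been removed. At each merge, add the required number of missing colours from $R$. This is possible because all side labels lie in $[0,r]$, and on our return the set is again $R$. There are $M\ge r$ removals in all, so every colour of $R$ is removed at some point. ∎

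*Proof of Theorem 5.3 for $\mathcal{AP}$ and $\mathcal{AQ}$.* By (7) it suffices to treat $\mathcal{AP}$. Write $L=\min a+n$.

Suppose $N>0$. The walk goes from $0$ to $N$ and rises by at most $1$ at a time, so it steps from $j-1$ to $j$ for each $j=1,\dots,N$. By (5) and (6), $\Phi_N$ divides every $F_\sigma$. Evaluating at the roots of $\Phi_N$ gives
$$
\sum_l(-1)^lq^{el}P_l\in\ker\mathrm{Rep}\qquad(e=N-1,\,N-3,\,\dots,\,1-N). \tag{10}
$$
Up to a constant, ${l-\max b\brack i}{L-l\brack N-1-i}$ is a product of $N-1$ quantum integers of the form $[\pm l+\text{const}]$. It is therefore a linear combination of the functions $q^{el}$ in (10). So $\mathcal{APR}\subset\ker\mathrm{Rep}$.

The largest index occurring in the $i$-th generator of $\mathcal{APR}$ is $l=L-N+1+i$. Its coefficient is nonzero, because $L-N\ge\max b$ by (2). So, modulo $\mathcal{APR}$, every element of $\mathcal{AP}$ is a combination of the $P_l$ with $l\le L-N=\min a+M$. This is also true, trivially, when $N\le0$.

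Each of these $P_l$ has an acyclic colouring by Lemma 5.5. By (9), their images are linearly independent. ∎

To separate the two families we need acyclic colourings whose states extend to no $Q_m$.

**Lemma 5.6.** *Suppose that $(a,b)$ is $n$-hexagonal, that $M\ge kn/2$, and that $P_l$ is not an arc polygon. Then $P_l$ has an acyclic colouring whose state satisfies $G_\sigma=0$.*

*Proof.* Say that one side *reaches* another if we can walk from the first to the second around the polygon, in either direction, without the label ever decreasing. Since $P_l$ is not an arc polygon, some thin side has positive label and some thick side has label less than $n$.

We claim that there are a thin side $E$ with positive label and a thick side $E'$ with label less than $n$ such that $E$ does not reach $E'$.

The six given legs cut the polygon into six stretches. These are alternately *ridges*, which begin and end with thick sides, and *valleys*, which begin and end with thin sides. The label drops on leaving a ridge. So a side in a ridge reaches only sides of that ridge, and a side in a valley reaches only sides of that valley and the two adjacent ridges.

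Take any thin side with positive label, and a ridge $\Pi$ that it does not reach. If some thick side of $\Pi$ has label less than $n$, the claim holds. Otherwise the end sides of $\Pi$ are labelled $n$. The thin sides just beyond them then have positive labels, since the six legs have labels less than $n$. These two thin sides lie in different valleys, and any side reached by both lies in $\Pi$. Take for $E'$ any thick side with label less than $n$. It lies outside $\Pi$, so one of the two thin sides serves as $E$. This proves the claim.

Now mark every side that is reached by $E$ or is labelled $n$. Then $E$ is marked, $E'$ is not, and no side labelled $0$ is marked. A neighbour of a marked side is marked whenever its label is at least as large. Subtracting $1$ from the marked labels therefore leaves labels in $[0,n-1]$, with each thin label at most the adjacent thick labels.

These are the side labels of a $P$-polygon for $n-1$. The quantity $M$ is the sum of the thick labels minus the sum of the thin ones. At most $k-1$ thick sides and at least one thin side were marked, so its new value is at least
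$$
M-(k-2)\ \ge\ n+\tfrac12(k-2)(n-2)\ \ge\ n .
$$
Lemma 5.5 gives an acyclic colouring of the new polygon by $1,\dots,n-1$. Adding the colour $n$ to the marked sides gives an acyclic colouring of $P_l$.

The colour $n$ lies in the set $\lambda-\beta_j$ on $E$, but not in the set $\lambda-\alpha_i$ on $E'$. So the $n$-th coordinate of $\alpha_i$ exceeds that of $\beta_j$, and the box for $G_\sigma$ is empty. ∎

*Proof of Theorem 5.3 for $\mathcal{AP}+\mathcal{AQ}$.* Let $W=\sum c_lP_l+\sum c'_mQ_m$ lie in the kernel, and suppose first that $M\ge kn/2$. Rewrite each arc polygon $P_l$ as some $\pm Q_m$. If some $c_l\ne0$ remains, take the largest such $l$ and the state $\sigma$ from Lemma 5.6. By (9),
$$
\langle W\rangle_\sigma=c_l\langle P_l\rangle_\sigma\ne0,
$$
a contradiction. Hence $W\in\mathcal{AQ}$, and so $W\in\mathcal{AQR}$.

If $M<kn/2$, apply Lemma 5.6 to $(\tilde a,\tilde b)$, which is also $n$-hexagonal. By (7), the same argument works with $P$ and $Q$ exchanged, and gives $W\in\mathcal{APR}$. ∎

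#### Squares again

*Proof of Theorem 5.4.* Let $N\ge0$. Then $N'\le0$, so $\mathcal{AQR}=0$ and $\mathrm{Rep}$ is injective on $\mathcal{AQ}$ by Theorem 5.3. Modulo $\mathcal{SS}$, every element of $\mathcal{AP}+\mathcal{AQ}$ lies in $\mathcal{AQ}$. So the kernel is exactly $\mathcal{SS}$.

Divide the first line of (8) by $\Phi_N(z)=z^N\Phi_N(1/z)$, and expand in powers of $1/z$ using (1). The coefficient of $z^{-m}$ shows that the $m$-th generator of $\mathcal{SS}'$ lies in the kernel. Modulo $\mathcal{SS}'$ every element lies in $\mathcal{AP}$, so the kernel is also $\mathcal{APR}+\mathcal{SS}'$. The sum is direct on symbols because each generator of $\mathcal{SS}'$ contains its own $Q_m$, while $\mathcal{APR}$ involves none.

For $N\le0$, exchange the roles of $P$ and $Q$, divide the second line of (8) by $\Phi_{-N}(z)$, and expand in powers of $z$. ∎

## 6. Comparison with earlier work

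### 6.1 Morrison's thesis

The definitions and theorems above, and the symmetry of §4.3, come from [Mor]. The square-switch relations appeared earlier in [MOY] and [JK]. The edges carrying one colour form one of Morrison's reduction paths. The thesis also points out that repeated branching leads to a state sum, and it describes $\mathcal{APR}^\perp$ by vectors which, in our terms, are the coefficient sequences of $z^j\Phi_N(z)$.

The proof in [Mor] is an induction on $n$ through a diagrammatic Gel'fand–Tsetlin functor. It needs the $q$-Vandermonde identity, two identities certified by the $q$-Zeilberger algorithm, and a case analysis of boundary labels for the hexagonal statement. Here the walk of §4.2 replaces the induction and the identities, and Lemma 5.6 replaces the case analysis.

### 6.2 State sums

Evaluating webs by colourings is due to Murakami, Ohtsuki and Yamada [MOY]. Robert [Rob] and Russell and Tymoczko [RT] use versions of this model to verify web relations. Regrouping turning numbers by faces is the familiar passage to a face model [KR].

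Garoufalidis and van der Veen [GV] write the generating series of a closed graph as a product over colours, in $q$-commuting variables. This is the closest precedent for Proposition 4.1. For a polygon with a fixed state, a single commuting variable suffices, and we can read off the roots.

At $q=1$, Fraser, Lam and Le [FLL] derive web relations from local moves on dimer models. Oh and Yoon [OY] check a square relation with a telescoping sum over a walk indexed by the colours, of the same kind as ours.

### 6.3 Skew Howe duality and foams

Cautis, Kamnitzer and Morrison [CKM] use quantum skew Howe duality to prove the conjecture in [Mor] that these relations generate the whole kernel. We neither use nor reprove that result. It implies that the Kekulé relations, once known, follow from the smaller relations, but [CKM] takes their validity from [Mor].

Grlj, Lei and Wagner [GLW] categorify the Kekulé relations using foam evaluation. They also replace them by a simpler equivalent family, so we claim no priority for a reformulation such as (10). They report that a diagrammatic derivation of the general Kekulé relations from the relations of [CKM] is still unknown. Our proof works with matrix coefficients and does not provide one.
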